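\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{\sc Definition}
\newtheorem{remark}{Remark}

\newcommand{\loc}{{\rm loc}}
\newcommand{\dv}{{\rm div\,}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Drifts with singular divergence]{On drifts with singular divergence: a sharp condition for the Harnack inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the elliptic Kolmogorov operator with an arbitrarily large multiplicatively form-bounded drift whose divergence is bounded from above by a measure. In dimension three we describe all measures that guarantee the Harnack inequality. They are the measures whose density along line segments is less than $2\pi\sigma$, where $\sigma$ is the lower ellipticity constant. In dimensions $d\ge4$ we allow the sum of a potential with form-bound less than $4\sigma\frac{d-2}{d-3}$ and a measure that is small in the critical Morrey class, and we show that neither restriction can be dropped. Nothing is assumed about the negative part of the divergence.
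\end{abstract}

\maketitle

\section{Introduction}

\textbf{1.~}How large can the divergence of a vector field $b$ on $\mathbb R^d$, $d\ge3$, be if the solutions of
\begin{equation}
\label{eq}
Lu:=(-\nabla\cdot a\cdot\nabla+b\cdot\nabla)u=0
\end{equation}
are to satisfy the Harnack inequality? Here $a$ is a symmetric matrix with
\begin{equation}
\tag{$H_{\sigma,\xi}$}
\sigma I\le a\le\xi I,\qquad 0<\sigma\le\xi<\infty,
\end{equation}
and the estimates may not depend on its regularity. The drift is taken from the following class of Sem\"enov \cite{S}. We write $\langle f\rangle=\int_{\mathbb R^d}f\,dx$ and $\langle f,g\rangle=\langle fg\rangle$.

\begin{definition}
We write $b\in\mathbf{MF}_\delta$, and call $b$ multiplicatively form-bounded, if $|b|\in L^1_\loc$ and, for some $c_\delta<\infty$,
$$
\langle|b|,\varphi^2\rangle\le\delta\|\nabla\varphi\|_2\|\varphi\|_2+c_\delta\|\varphi\|_2^2\qquad\forall\,\varphi\in W^{1,2}.
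$$
\end{definition}

Kinzebulatov and Vafadar \cite[Theorem 1]{KiV} proved the Harnack inequality, H\"older continuity and higher integrability of the gradient for $b\in\mathbf{MF}_\delta$ with any $\delta$. They assume that both parts of the divergence are form-bounded:
\begin{equation}
\label{old}
\langle(\dv b)_\pm,\varphi^2\rangle\le\nu_\pm\|\nabla\varphi\|_2^2+c_{\nu_\pm}\|\varphi\|_2^2,\qquad \nu_+<2\sigma,\quad\nu_-<\infty.
\end{equation}
They note that a divergence-free field from $\mathbf{BMO}^{-1}$ can be added to $b$. They also suggest that form-boundedness of $(\dv b)_+$ is the most one can allow.

We show that one can go further in every dimension, and for $d=3$ we find the exact condition. The following heuristic example explains it. Let $x=(y,z)\in\mathbb R^2\times\mathbb R$, $a=I$ and
\begin{equation}
\label{model}
b(x)=\Big(\kappa\frac{y}{|y|^2},\,-\frac{\tanh z}{|y|}\Big),\qquad\kappa>0.
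\end{equation}
Then $(\dv b)_+$ is $2\pi\kappa$ times the length measure on the $z$-axis. It is not form-bounded for any $\kappa$, since a line has zero capacity. The corresponding diffusion is attracted to the axis, where its occupation density behaves like $|y|^{-\kappa}$, and is carried along the axis at speed of order $|y|^{-1}$. The resulting current is infinite precisely when $\kappa\ge1$. In that case the diffusion runs along the axis instantly, and continuity of solutions is lost. We prove that in dimension three this is the only obstruction.

\begin{definition}
For a segment $I\subset\mathbb R^3$ of length $|I|>0$ put $I^\varepsilon:=\{x:{\rm dist}(x,I)<\varepsilon|I|\}$. The \textit{line density} of a Radon measure $\mu\ge0$ on $\mathbb R^3$ is
$$
\lambda(\mu):=\lim_{\varepsilon\downarrow0}\ \sup_{|I|\le\varepsilon}\frac{\mu(I^\varepsilon)}{|I|}\in[0,\infty].
$$
\end{definition}

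The bound $\dv b\le\mu$ guarantees the Harnack inequality, uniformly under mollification, if and only if $\lambda(\mu)<2\pi\sigma$ (Theorems \ref{thm1} and \ref{thm2}). The threshold does not depend on $\delta$ or $\xi$. Here are some examples.

1) If $\mu(B_r(x))\le\Theta r$ for all $x$ and $r\le1$, then $\lambda(\mu)\le\Theta/2$. So $\Theta<4\pi\sigma$ is sufficient.

2) If $\mu$ is $\theta$ times the length measure on a line or a circle, then $\lambda(\mu)=\theta$. In particular, the constant $4\pi\sigma$ in 1) is sharp.

3) If $\mu$ is form-bounded, with any form-bound, then $\lambda(\mu)=0$, because the capacity of $I^\varepsilon$ is $O(|I|/|\log\varepsilon|)$.

4) If $\mu$ is any multiple of the length measure on the four-corner Cantor set, then $\lambda(\mu)=0$. This measure is not form-bounded.

\medskip

\textbf{2.~}Let us comment on earlier work. For divergence-free $b\in\mathbf{BMO}^{-1}$ the Harnack inequality is proved in Seregin-Silvestre-\v{S}ver\'ak-Zlato\v{s} \cite{SSSZ}. Nazarov-Uraltseva \cite{NU} proved it for $\dv b\le0$ and $b$ in the critical Morrey class with exponent greater than $d/2$. For form-bounded drifts see Hara \cite{H} and Mayboroda-Pacati \cite{MP}. In \cite{MP} the negative part of the divergence is unrestricted and $\nu_+<\sigma$.

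For $a=I$, Kinzebulatov \cite{Ki} ran De Giorgi's method in $L^p$ with large $p$ and obtained H\"older continuity for form-bounds less than $4$. This covers form-bounded drifts and, under additional hypotheses, drifts in $\mathbf{MF}_\delta$ with form-bounded $(\dv b)_+$; see also \cite{KiS,KiV2}. In all these papers $\dv b$ is bounded from above by a form-bounded potential.

Chernobai-Shilkin \cite{CS} treat a positive divergence carried by a line. They take $d=3$, $a=I$ and the sum of $\kappa y/|y|^2$ and a divergence-free field in a weak Morrey class, and prove H\"older continuity of those solutions that vanish on the axis. We impose no such condition on solutions.

\medskip

\textbf{3.~}Under our hypotheses the quadratic form of $L$ need not be bounded from below uniformly in the regularization, so we do not use the iterations of De Giorgi or Moser. We test \eqref{eq} against a positive solution $G$ of an adjoint equation. The local maximum principle then reduces to finding a cut-off function $\eta$ for which, roughly,
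$$
\big\langle(|\nabla G|+|b|G)|\nabla\eta|\big\rangle
$$
is under control. We show that $\log G$ has bounded mean oscillation, and that the thick part of the set where $G$ is large cannot cross an annulus. We take $\eta$ locally constant on the thick part and cover the thin part by small balls. In each small ball we meet the same problem again, and this gives a contracting inequality for the best constant.

Several ingredients are borrowed. Adjoint solutions are a classical tool for non-divergence equations \cite{B,FS}. Radial cut-off functions are optimized in \cite{BS,AD}. The passage from a growth lemma to the Harnack inequality follows Safonov's argument as presented in \cite{NU}. Fast transport along a line appears in counterexamples for divergence-free drifts \cite{FSh,AD}.

\medskip

\textit{Notation.} $B_r(x)$ is an open ball, $B_r=B_r(0)$, and $kB$ is the ball concentric with $B$ with $k$ times its radius. We write $(f)_B$ for the average of $f$ over $B$ and $\|f\|_{q,E}$ for the norm in $L^q(E)$. Finally, $\gamma_t$ is the standard radial mollifier supported in $\bar B_t$, and $\gamma_0*\mu:=\mu$.

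\section{Main results}

We consider drifts
\begin{equation}
\label{b}
b=b_1+b_2,\qquad b_1\in\mathbf{MF}_\delta,\qquad (b_2)_k=\sum_i\nabla_iF_{ik},\quad F_{ik}=-F_{ki}\in{\rm BMO}.
\end{equation}
Our condition on the divergence is one-sided. For some $\nu,c_\nu\ge0$ and a Radon measure $\mu\ge0$,
\begin{equation}
\label{D}
\langle\dv b,\varphi^2\rangle\le\nu\|\nabla\varphi\|_2^2+c_\nu\|\varphi\|_2^2+\int\varphi^2d\mu\qquad\forall\,\varphi\in C_c^\infty.
\end{equation}
The measure will belong to the critical Morrey class:
\begin{equation}
\label{M}
\mu(B_r(x))\le\Theta r^{d-2},\qquad x\in\mathbb R^d,\ r\le1.
\end{equation}
For $d=3$, the condition $\lambda(\mu)<2\pi\sigma$ means that there are $\theta<2\pi\sigma$ and $0<\varepsilon\le1$ such that
\begin{equation}
\label{T}
\mu(I^\varepsilon)\le\theta|I|\quad\text{for all segments with }|I|\le\varepsilon.
\end{equation}
This implies \eqref{M} with some $\Theta=\Theta(\theta,\varepsilon)$, which may be large.

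\begin{definition}
A constant is \textit{generic} if it is determined by $d$, $\sigma$, $\xi$, $\delta$, $c_\delta$, $\|F\|_{\rm BMO}$, $\nu$, $c_\nu$ and, when $d=3$, by $\theta$ and $\varepsilon$.
\end{definition}

\begin{theorem}
\label{thm1}
Let $a\in(H_{\sigma,\xi})$, let $b$ satisfy \eqref{b} and \eqref{D}, and let $a$, $b_1$, $F$ be smooth. Assume one of the following:

{\rm(\textit{i})} $d=3$, $\nu$ is arbitrary, and \eqref{T} holds with $\theta<2\pi\sigma$;

{\rm(\textit{ii})} $d\ge4$, $\nu<4\sigma\frac{d-2}{d-3}$, and \eqref{M} holds with $\Theta\le\Theta_*$, where $\Theta_*>0$ is a certain generic constant.

Then there are generic $C$, $\alpha>0$ and $q>2$ such that every solution $u$ of \eqref{eq} in $B_R(x)$, $R\le1$, satisfies
\begin{align}
\sup_{B_{R/2}(x)}u&\le C\inf_{B_{R/2}(x)}u\qquad\text{if }u\ge0,\label{harnack}\\
\osc_{B_r(x)}u&\le C(r/R)^\alpha\osc_{B_R(x)}u,\qquad0<r\le R,\label{holder}\\
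\big((|\nabla u|^q)_{B_{R/2}(x)}\big)^{1/q}&\le CR^{-1}\osc_{B_R(x)}u.\label{grad}
\end{align}
\end{theorem}

Condition \eqref{old} implies \eqref{D} with $\mu=0$ and $\nu<2\sigma$, so Theorem \ref{thm1} contains the estimates of \cite[Theorem 1 and Remark 1]{KiV}. We turn to necessity.

\begin{definition}
A Radon measure $\mu\ge0$ is \textit{$\sigma$-admissible} if for all $\xi$, $\delta$, $c_\delta$ there is a constant $C$ with the following property. Inequality \eqref{harnack} holds for all $x$ and $R\le1$ whenever $a\in(H_{\sigma,\xi})$ and $b\in\mathbf{MF}_\delta$ are smooth and $\dv b\le\gamma_t*\mu$ for some $t\ge0$.
\end{definition}

For $d\ge4$ write $x=(y,z)\in\mathbb R^{d-1}\times\mathbb R$. Given a smooth function $V\ge0$ on the sphere $S=S^{d-2}$, put
$$
\mu_V:=\frac{V(y/|y|)}{|y|^2}\,dx,\qquad
\nu(V):=\max_{\varphi\ne0}\frac{\int_SV\varphi^2}{\int_S\big(|\nabla_S\varphi|^2+\frac{(d-3)^2}4\varphi^2\big)}.
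$$
By Hardy's inequality in the variable $|y|$, we have $\int\varphi^2d\mu_V\le\nu(V)\|\nabla\varphi\|_2^2$ for $\varphi\in C_c^\infty(\mathbb R^d)$.

\begin{theorem}
\label{thm2}
{\rm(\textit{i})} Let $d=3$. A Radon measure $\mu\ge0$ is $\sigma$-admissible if and only if $\lambda(\mu)<2\pi\sigma$.

{\rm(\textit{ii})} Let $d\ge4$. The measure $\mu_V$ is $\sigma$-admissible if and only if $\nu(V)<4\sigma\frac{d-2}{d-3}$.

In the inadmissible cases, even for $a=\sigma I$, bounded solutions have no uniform scale-invariant modulus of continuity.
\end{theorem}

\begin{remark}
By (\textit{ii}), the constant $4\sigma\frac{d-2}{d-3}$ in Theorem \ref{thm1} is optimal and the endpoint is excluded. Moreover, for $d\ge4$ the constant $\Theta_*$ must depend on $\delta$. Indeed, let $\mu_0$ be an arbitrarily small multiple of the surface measure on $\{y_1=y_2=0\}$. Average it over rotations of $y$ against a smooth probability density. The result is a measure $\mu_V$ whose Morrey constant does not exceed that of $\mu_0$. As the density concentrates at the identity, $\nu(V)\to\infty$. Otherwise $\mu_0$, which is carried by a set of zero capacity, would be form-bounded.
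\end{remark}

The a priori estimates yield solutions for non-smooth coefficients.

\begin{corollary}
\label{cor}
Keep the hypotheses of Theorem \ref{thm1} except smoothness, and let $\dv b$ be a signed Radon measure. Let $\Omega$ be a bounded Lipschitz domain and $u_0$ a Lipschitz function on $\mathbb R^d$. Then there is a bounded continuous function $u$ on $\Omega$ with $u-u_0\in W^{1,2}_0(\Omega)$ and
$$
\langle(a-F)\nabla u\cdot\nabla\varphi\rangle-\langle ub_1\cdot\nabla\varphi\rangle-\int u\varphi\,d(\dv b)=0\qquad\forall\,\varphi\in C_c^\infty(\Omega).
$$
It satisfies \eqref{holder} and \eqref{grad} in balls $B_R(x)\subset\subset\Omega$, $R\le1$, and it satisfies \eqref{harnack} there if $u_0\ge0$.
\end{corollary}

\section{Caccioppoli-type inequalities}

In Sections 3--5 the hypotheses of Theorem \ref{thm1} are in force. In case (\textit{ii}) we only assume $\Theta\le1$ until further notice. The letters $C$ and $c$ stand for positive generic constants. A \textit{cut-off} is a compactly supported Lipschitz function $\eta$ with values in $[0,1]$, and $C_\eta$ may also depend on $\|\nabla\eta\|_\infty$. By approximation, \eqref{D} holds for compactly supported Lipschitz $\varphi$.

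For $r\le1$ the change of variables $x\mapsto x_0+rx$ replaces $a$, $b_1$, $F$, $\mu$ by
$$
a(x_0+r\,\cdot),\quad rb_1(x_0+r\,\cdot),\quad F(x_0+r\,\cdot),\quad r^{2-d}\mu(x_0+r\,\cdot).
$$
These satisfy the hypotheses with the same constants. We refer to this as scaling.

Put $A:=a-F+(F)_{B_1}$ and $m:=1+|F-(F)_{B_1}|$. Then
$$
Lu=-\nabla\cdot(A\nabla u)+b_1\cdot\nabla u,\qquad L^*G=-\nabla\cdot(A^\top\nabla G+b_1G),\qquad\dv b=\dv b_1.
$$
The symmetric part of $A$ is $a$, and $|A|\le Cm$. By the John-Nirenberg inequality, the norm of $m$ in each $L^q(B_8)$, $q<\infty$, has a generic bound.

We use the trace inequality of Maz'ya and Meyers-Ziemer \cite[Sect.\,1.4]{M}, \cite{MZ}: if a measure gives mass at most $Nr^{d-1}$ to every ball of radius $r$, then the integral of $|\phi|$ against it is at most $C(d)N\|\nabla\phi\|_1$ for compactly supported Lipschitz $\phi$. Testing the definition of $\mathbf{MF}_\delta$ on cut-offs shows that $|b_1|\one_{B_8}dx$ is such a measure. Hence
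\begin{equation}
\label{trace}
\|b_1\|_{1,B_8}\le C,\qquad\|b_1\phi\|_1\le C\|\nabla\phi\|_1\quad\text{for Lipschitz $\phi$ supported in $B_8$}.
\end{equation}
Fix a cut-off $\zeta$ that equals $1$ on $B_{5/2}$ and is supported in $B_3$.

\begin{lemma}
\label{div_lem}
Let $\Phi\ge0$ be Lipschitz, let $\eta$ be a cut-off supported in $B_8$, and let $N\ge1$. Then
$$
\langle\dv b,\Phi\eta^2\rangle\le\frac{\nu}{2N}\langle|\nabla\Phi|^2\eta^2\rangle+\int\Phi\eta^2d\mu+C_\eta\big(N+\langle\Phi\one_{\{\eta>0\}}\rangle\big).
$$
\end{lemma}

\begin{proof}
Apply \eqref{D} to $\varphi=\eta\sqrt{\Phi+N}$. Then use $\mu(B_8)\le C$ and $-N\langle\dv b,\eta^2\rangle=N\langle b_1\cdot\nabla\eta^2\rangle\le C_\eta N$.
\end{proof}

\begin{lemma}
\label{cacc}
If $Lu=0$ and $v:=u_+\le1$ in $B_8$, then $\|\nabla v\|_{2,B_4}\le C$.
\end{lemma}

\begin{proof}
Take a cut-off $\eta$ supported in $B_8$ with $\eta=1$ on $B_4$. Multiplying the equation by $v\eta^2$ gives
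$$
\sigma\langle|\nabla v|^2\eta^2\rangle\le C\langle m|\nabla v|\eta|\nabla\eta|\rangle+\tfrac12\langle\dv b,v^2\eta^2\rangle+\tfrac12\langle v^2b_1\cdot\nabla\eta^2\rangle.
$$
Apply Lemma \ref{div_lem} with $\Phi=v^2$ and a large generic $N$, and absorb the gradient terms.
\end{proof}

We call $G$ an \textit{adjoint supersolution} if it is smooth and positive near $\bar B_8$ and $L^*G+G\ge0$ there. This property survives multiplication by positive constants, and scaling to any ball contained in $B_8$. We always write $w:=\log G$, and we say that $G$ is \textit{normalized} if $(w)_{B_1}=0$.

Let $h\ge0$ be Lipschitz, piecewise smooth and non-increasing on $[0,\infty[$, and put $\Phi(t):=\int_0^ts|h'(s)|ds$. Multiply $L^*G+G\ge0$ by $h(G)\eta^2$, and integrate by parts once more in the term $\langle b_1\cdot\nabla\Phi(G),\eta^2\rangle$. This gives
\begin{equation}
\label{energy}
\begin{split}
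\sigma\langle|h'(G)||\nabla G|^2\eta^2\rangle\le{}&\langle\dv b,\Phi(G)\eta^2\rangle+C\langle m\,h(G)|\nabla G|\eta|\nabla\eta|\rangle\\
&+\big\langle\big(Gh(G)+\Phi(G)\big)|b_1||\nabla\eta^2|\big\rangle+\langle Gh(G)\eta^2\rangle.
\end{split}
\end{equation}

\begin{lemma}
\label{bmo}
There is a generic $M$ such that every adjoint supersolution satisfies
\begin{equation}
\label{level}
\|\one_{\{G<k\}}\nabla G\|_{2,B_4}\le Ck\quad(k>0),
\end{equation}
\begin{equation}
\label{bmo_eq}
\big(|w-(w)_B|\big)_B\le M\quad\text{for all balls }B\subset B_4.
\end{equation}
\end{lemma}

\begin{proof}
By homogeneity it suffices to prove \eqref{level} for $k=1$. Take $h(t)=(1-t)_+$ in \eqref{energy}, with $\eta$ as in Lemma \ref{cacc}. Then $Gh(G)$ and $\Phi(G)$ are at most $1$, and $|\nabla\Phi(G)|\le\one_{\{G<1\}}|\nabla G|$. So \eqref{level} follows from Lemma \ref{div_lem} with a large generic $N$.

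By \eqref{level}, $\|\one_{\{t<w<t+1\}}\nabla w\|_{2,B_4}\le C$ for all $t\in\mathbb R$. Let $w_0$ be a median of $w$ on $B_4$, and let $T\ge1$. The functions $\min\{(w-w_0)_\pm,T\}$ vanish on at least half of $B_4$ and have Dirichlet integral at most $CT$ there. By the Sobolev-Poincar\'e inequality,
$$
|\{|w-w_0|\ge T\}\cap B_4|\le CT^{-\frac d{d-2}}.
$$
The right-hand side is integrable in $T$, which proves \eqref{bmo_eq} for $B=B_4$. If $B\subset B_4$, then $2B\subset B_8$, and the general case follows by scaling.
\end{proof}

For the rest of this section $G$ is normalized, $T\ge1$, and
$$
g:=\min\{w_+,T\}.
$$
By \eqref{bmo_eq} and the John-Nirenberg inequality, there is a generic $\alpha_0>0$ such that
\begin{equation}
\label{jn}
\langle e^{\alpha_0|w|}\one_{B_3}\rangle\le C,\qquad(|w|)_{B_r(x)}\le C\log\frac2r\quad(|x|\le3,\ r\le1).
\end{equation}
Also, for every ball $B\subset B_4$ of radius $r$, the scaled form of \eqref{level} and \eqref{bmo_eq} give
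\begin{equation}
\label{g}
\|\nabla g\|_{2,B}^2\le CTr^{d-2},\qquad\text{and}\qquad(w)_B\ge T\ \Rightarrow\ (g)_B\ge T-M.
\end{equation}

\begin{lemma}
\label{sharp_lem}
For every cut-off $\eta$ supported in $B_{5/2}$,
$$
\sigma\langle|\nabla g|^2\eta^2\rangle\le T\int\eta^2d\mu+C_\eta\sqrt T.
$$
\end{lemma}

\begin{proof}
Take $h(t)=\big(\max\{t,1\}^{-1}-e^{-T}\big)_+$ in \eqref{energy}. Then
$$
\Phi(G)=g,\quad|h'(G)||\nabla G|^2=|\nabla g|^2,\quad Gh(G)\le1,\quad h(G)|\nabla G|\le|\nabla g|+\one_{\{G<1\}}|\nabla G|.
$$
We know that $\|\nabla g\|_{2,B_4}\le C\sqrt T$ and $\|g\|_{1,B_3}\le C$. Estimate the first term on the right of \eqref{energy} by Lemma \ref{div_lem} with $N=\sqrt T$. The other terms are at most $C_\eta\sqrt T$, by \eqref{level} and by \eqref{trace} with $\phi=(1+g)\zeta$.
\end{proof}

In case (\textit{ii}) we fix generic $p,s\in\,]0,1[$ such that
\begin{equation}
\label{p}
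p\nu<4\sigma,\qquad p(d-2)>d-3+s.
\end{equation}
This is possible exactly because $\nu<4\sigma\frac{d-2}{d-3}$.

\begin{lemma}
\label{power_lem}
In case {\rm(\textit{ii})}, if $\Theta e^{pT}\le1$, then $f:=e^{pg/2}$ satisfies $\|f\|_{W^{1,2}(B_{5/2})}\le C$.
\end{lemma}

\begin{proof}
Take $h(t)=(1-p)^{-1}\big(\max\{t,1\}^{p-1}-e^{(p-1)T}\big)_+$. Then
$$
\Phi(G)=\frac{f^2-1}p,\qquad|h'(G)||\nabla G|^2=\frac4{p^2}|\nabla f|^2,
$$
$$
Gh(G)\le Cf^2,\qquad h(G)|\nabla G|\le Cf|\nabla f|+C\one_{\{G<1\}}|\nabla G|.
$$
Let $\eta=\zeta^n$, where $n\ge2$ is a generic integer with $pd/n\le\alpha_0$. Put
$$
X:=\langle|\nabla f|^2\eta^2\rangle,\qquad Y:=\langle m^2f^2\zeta^{2n-2}\rangle.
$$
Since $\int f^2\eta^2d\mu\le C\Theta e^{pT}\le C$, condition \eqref{D} with $\varphi=f\eta$ gives
$$
\langle\dv b,\Phi(G)\eta^2\rangle\le\frac\nu pX+C(\sqrt{XY}+Y+1).
$$
The other terms on the right of \eqref{energy} are at most $C(\sqrt{XY}+Y+1)$, by \eqref{level} and by \eqref{trace} with $\phi=f^2\zeta^{2n-1}$. As $4\sigma/p^2>\nu/p$, we obtain $X\le C(Y+1)$. By Sobolev's inequality, $\|f\eta\|_{2d/(d-2)}^2\le C(Y+1)$. On the other hand, by H\"older's inequality and \eqref{jn},
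$$
Y=\langle m^2f^{\frac2n}(f\eta)^{2-\frac2n}\rangle\le C\|m^2\|_{d,B_3}\|f^{\frac2n}\|_{d,B_3}\|f\eta\|_{\frac{2d}{d-2}}^{2-\frac2n}\le C(Y+1)^{1-\frac1n}.
$$
Hence $Y\le C$ and $X\le C$.
\end{proof}

\section{Choice of the cut-off function}

\subsection{One scale}

\begin{proposition}
\label{cover}
There are generic $T_0$ and $C$, and a generic function $\omega(T)$ tending to $0$ as $T\to\infty$, with the following property. Let $G$ be a normalized adjoint supersolution and $T\ge T_0$. In case {\rm(\textit{ii})} assume also that $\Theta e^{pT}\le1$. Then there is a cut-off $\eta_0$ with $\eta_0=1$ on $B_1$, $\eta_0=0$ outside $B_2$ and $|\nabla\eta_0|\le C$, and there are finitely many balls $D_i=B_{\rho_i}(x_i)$ with $|x_i|\le2$, $\rho_i\le\frac12$, such that

{\rm(a)} $\nabla\eta_0=0$ a.e.\,on $\{w\ge T+1\}\setminus\bigcup_iD_i$;

{\rm(b)} $(w)_{D_i}\le T$ for all $i$;

{\rm(c)} $e^T\sum_i\rho_i^{d-1}\log^2(2/\rho_i)\le\omega(T)$.
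\end{proposition}

\begin{proof}
\textit{Step 1.} We use the following consequence of Poincar\'e's inequality. Let $0<r\le R$, $s>0$, and suppose $|(f)_{B_r(x)}-(f)_{B_R(x)}|\ge t$. Then
\begin{equation}
\label{tele}
\|\nabla f\|_{2,B_\rho(x)}^2\ge c(d,s)\,t^2\rho^{d-2}(\rho/R)^s\quad\text{for some }\rho\in[r,R].
\end{equation}
Indeed, otherwise we could telescope over the radii $2^{-j}R\ge r$ and bound the difference of the averages by $C(d)\,c(d,s)^{1/2}t\sum_j2^{-js/2}$. This is less than $t$ if $c(d,s)$ is small.

Let $E:=\{x\in\bar B_2:w(x)\ge T+1\}$, a compact set. For $x\in E$ let $r(x)$ be the largest $r\le1$ with $(w)_{B_r(x)}\ge T$. By \eqref{jn}, $r(x)\le2e^{-cT}$, so $r(x)<\frac16$ for large $T$. By the choice of $r(x)$ and \eqref{g},
\begin{equation}
\label{stop}
(g)_{B_{r(x)}(x)}\ge T-M,\qquad(w)_{B_r(x)}\le T\quad\text{for }r(x)\le r\le1.
\end{equation}
In each case below we choose radii $\rho(x)\in[r(x),\frac16]$ for $x$ in a compact subset of $E$. We then select finitely many disjoint balls $B_{\rho(x_i)}(x_i)$ whose triples $D_i$ cover that subset. Property (b) follows from \eqref{stop}.

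\smallskip

\textit{Step 2 (case $d\ge4$).} Let $f=e^{pg/2}$ and $x\in E$. By Jensen's inequality, $(f)_{B_{r(x)}(x)}\ge e^{p(T-M)/2}$. By Lemma \ref{power_lem}, $(f)_{B_{1/6}(x)}\le C$. For large $T$, \eqref{tele} therefore provides $\rho=\rho(x)$ with
$$
\|\nabla f\|^2_{2,B_\rho(x)}\ge ce^{pT}\rho^{d-2+s}.
$$
The resulting cover of $E$ satisfies $\sum_i\rho_i^{d-2+s}\le C_1e^{-pT}$, with $C_1$ generic. Define $\ell$ by $\ell^{d-3+s}=4C_1e^{-pT}$. Then $\sum_{\rho_i>\ell}\rho_i\le\frac14$.

Let $\mathcal R$ be the set of $r\in[1,2]$ such that $\partial B_r$ meets no $D_i$ with $\rho_i>\ell$. Then $|\mathcal R|\ge\frac12$. Put
$$
\eta_0(x):=|\{r\in\mathcal R:r>|x|\}|\,/\,|\mathcal R|.
$$
We have $|\nabla\eta_0|\le2$, and $\nabla\eta_0=0$ on the balls with $\rho_i>\ell$. We discard these balls, and (a) holds for the remaining ones. Their sum in (c) is at most
$$
C_1e^{(1-p)T}\sup_{\rho\le\ell}\rho^{1-s}\log^2\frac2\rho\le CT^2\exp\Big[\Big(1-\frac{p(d-2)}{d-3+s}\Big)T\Big].
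$$
This tends to $0$ by \eqref{p}.

\smallskip

\textit{Step 3 (case $d=3$).} Fix a generic $\kappa<1$ with $\theta<2\pi\sigma\kappa$, and put $\ell:=e^{-T/\kappa}$. Consider the open set
\begin{equation}
\label{Z}
Z:=\big\{x\in B_{5/2}:(g)_{B_r(x)}>T-M-1\text{ for some }r\in[\ell,\tfrac16]\big\}.
\end{equation}
If $x\in E\setminus Z$, then \eqref{stop} gives $r(x)<\ell$ and $(g)_{B_{r(x)}(x)}-(g)_{B_\ell(x)}\ge1$. By \eqref{tele} with exponent $\frac12$, there is $\rho=\rho(x)\in[r(x),\ell]$ with $\|\nabla g\|^2_{2,B_\rho(x)}\ge c\rho^{3/2}\ell^{-1/2}$. By \eqref{g}, the resulting cover of $E\setminus Z$ satisfies $\sum_i\rho_i^{3/2}\le CT\ell^{1/2}$, with $\rho_i\le3\ell$. So the sum in (c) is at most $CT^3e^T\ell$, which tends to $0$ because $\kappa<1$.

Let $\mathsf d(x)$ be the infimum, over polygonal paths from $\bar B_1$ to $x$, of the length of the part of the path lying outside $Z$. The function $\mathsf d$ is $1$-Lipschitz, vanishes on $B_1$ and is locally constant in $Z$. By Lemma \ref{path_lem} below, $\mathsf d\ge c_0$ outside $B_2$. Thus $\eta_0:=(1-\mathsf d/c_0)_+$ has the required properties.
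\end{proof}

\begin{lemma}
\label{path_lem}
In case {\rm(\textit{i})} there are generic $c_0>0$ and $T_0$ such that, for $T\ge T_0$, every polygonal path joining $\partial B_1$ to $\partial B_2$ has length at least $c_0$ outside the set \eqref{Z}.
\end{lemma}

\begin{proof}
Suppose not. Then there are coefficients and measures $\mu_n$ satisfying the hypotheses with fixed constants, normalized $G_n$, levels $T_n\to\infty$, and paths $\Gamma_n\subset\bar B_2$ joining the two spheres whose length outside $Z_n$ tends to $0$. We may assume that $\mu_n$ converges vaguely to a measure $\mu$. Since the sets $I^\varepsilon$ are open, $\mu$ satisfies \eqref{T}.

Let $\mathcal C$ be the family of compact sets $K$ with $0<\diam K\le\varepsilon$ that are Hausdorff limits, along some subsequence, of subpaths $\Gamma_n'$ of $\Gamma_n$. This family is not empty.

\smallskip

\textit{Step 1.} We claim that
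\begin{equation}
\label{lower}
\mu(K)\ge2\pi\sigma\kappa\diam K\qquad\text{for all }K\in\mathcal C.
\end{equation}
Choose coordinates $x=(y,z)$ with the $z$-axis parallel to a diameter of $K$. Fix $0<\tau<\frac18$, and let $K_\tau$ denote the $\tau$-neighbourhood of $K$. Take a cut-off $\eta$ that equals $1$ on $K_{2\tau}$ and is supported in $K_{3\tau}$. We write $T=T_n$ and $g=g_n$. Constants in $O(\cdot)$ may depend on $\tau$.

For $|x|\le2$ and $r\le\frac16$, let $g[x,r]$ be the average of $g$ over the horizontal disc with centre $x$ and radius $r$. By the trace and Poincar\'e inequalities in $W^{1,1}(B_r(x))$, and by \eqref{g},
\begin{equation}
\label{disc}
|g[x,r]-(g)_{B_r(x)}|\le Cr^{-2}\|\nabla g\|_{1,B_r(x)}\le C\sqrt T.
\end{equation}
Let $x\in\Gamma_n'\cap Z_n$, and let $r\ge\ell$ be a radius provided by \eqref{Z}. By \eqref{jn}, $(g)_{B_\tau(x)}=O(1)$, and $r<\tau$ for large $n$. Hence \eqref{disc} gives
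$$
g[x,r]-g[x,\tau]\ge T-O(\sqrt T).
$$
Let $e(x)$ be the integral of $|\nabla_yg|^2$ over the horizontal disc with centre $x$ and radius $\tau$. By the Cauchy-Schwarz inequality in polar coordinates, the averages of $g$ over the circles of radii $r$ and $\tau$ differ by at most $\big(\frac{e(x)}{2\pi}\log\frac\tau r\big)^{1/2}$. Each of them differs from the average over the enclosed disc by at most $Ce(x)^{1/2}$. Since $\log(\tau/r)\le T/\kappa$, we obtain
$$
e(x)\ge\frac{(T-O(\sqrt T))^2}{\big(\sqrt{T/(2\pi\kappa)}+C\big)^2}=2\pi\kappa T-O(\sqrt T).
$$
For large $n$ these discs lie in $K_{2\tau}$. The $z$-coordinates of the points of $\Gamma_n'\cap Z_n$ fill a set of measure at least $\diam K-o(1)$. Integrating in $z$ and using Lemma \ref{sharp_lem}, we find
$$
\sigma\big(2\pi\kappa T-O(\sqrt T)\big)\big(\diam K-o(1)\big)\le\sigma\langle|\nabla g|^2\eta^2\rangle\le T\int\eta^2d\mu_n+O(\sqrt T).
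$$
Divide by $T$, let $n\to\infty$, and then let $\tau\to0$. This proves \eqref{lower}.

\smallskip

\textit{Step 2.} Put $\beta:=\inf_{K\in\mathcal C}\mu(K)/\diam K$. By \eqref{lower}, $0<\beta<\infty$. For $K\in\mathcal C$ and $x,x'\in K$ we have
\begin{equation}
\label{ball}
\mu(K\cap B_r(x))\ge\beta r\qquad\text{if }0<r\le|x-x'|.
\end{equation}
To see this, take $r'<r$ and follow $\Gamma_n'$ from a point tending to $x$ until it first leaves $B_{r'}(x)$. A subsequence of these subpaths converges to a set $K'\in\mathcal C$ with $K'\subset K\cap B_r(x)$ and $\diam K'\ge r'$. Now let $r'\uparrow r$.

Take any $K\in\mathcal C$ and a segment $I=[x_1,x_2]$ with $x_1,x_2\in K$ and $|I|=\diam K$. By \eqref{T} and \eqref{lower}, $K$ is not contained in $I^\varepsilon$. Choose $x_3\in K\setminus I^\varepsilon$. Its projection onto the line through $I$ lies in $I$, so
$$
|x_3-x_1|+|x_3-x_2|\ge\sqrt{1+4\varepsilon^2}\,|I|.
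$$
Define $r_1,r_2,r_3>0$ by $r_i+r_j=|x_i-x_j|$ for $i\ne j$. The balls $B_{r_i}(x_i)$ are disjoint, and \eqref{ball} yields
$$
\mu(K)\ge\beta(r_1+r_2+r_3)\ge\beta\,\frac{1+\sqrt{1+4\varepsilon^2}}2\diam K.
$$
Since $K\in\mathcal C$ was arbitrary, this contradicts the definition of $\beta$.
\end{proof}

\subsection{Iteration over scales}

For a ball $B$ and a cut-off $\eta$, put $m_B:=1+|F-(F)_B|$ and
$$
j_B[\eta]:=\big(m_B|\nabla G|+|b_1|G\big)|\nabla\eta|+m_B^2G|\nabla\eta|^2,\qquad j[\eta]:=j_{B_1}[\eta].
$$

\begin{proposition}
\label{cut}
For every $\omega_0>0$ there are $T$ and $C_T$, depending only on $\omega_0$ and the generic parameters, with the following property. Let $G$ be a normalized adjoint supersolution, and in case {\rm(\textit{ii})} let $\Theta\le e^{-pT}$. Then there is a cut-off $\eta$, equal to $1$ on $B_1$ and to $0$ outside $B_2$, such that
\begin{equation}
\label{split}
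j[\eta]\le C_Tj_0+j',\qquad j_0:=\one_{B_2}\big(m\one_{\{w<T+1\}}|\nabla G|+|b_1|+m^2\big),
\end{equation}
where $\|j'\|_1\le\omega_0$.
\end{proposition}

\begin{proof}
\textit{Step 1.} For a ball $B$ of radius $r$ with $8B\subset B_8$, define
$$
J(B):=r^{2-d}e^{-(w)_B}\inf_\eta\langle j_B[\eta]\rangle,
$$
where $\eta$ runs over cut-offs equal to $1$ on $B$ and to $0$ outside $2B$. This quantity is invariant under scaling and under multiplication of $G$ by constants. Let $J^*:=1+\sup_BJ(B)$. Since the coefficients are smooth and $G$ is smooth and positive, $J^*<\infty$. We shall obtain a generic bound.

Take a large $T$, and let $\eta_0$ and $D_i$ be given by Proposition \ref{cover}. Note that $8D_i\subset B_8$. By (b), there are cut-offs $\eta_i$, equal to $1$ on $D_i$ and to $0$ outside $2D_i$, with
$$
\langle j_{D_i}[\eta_i]\rangle\le J^*e^T\rho_i^{d-2}.
$$
Let $o_i:=\osc_{2D_i}\eta_0\le C\rho_i$. By (c), $o_i\le\frac12$ for large $T$. On $2D_i$ put
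$$
\zeta_i:=\inf_{2D_i}\eta_0+o_i(1-\eta_i).
$$
Let $\tilde\eta(x)$ be the minimum of $\eta_0(x)$ and of all $\zeta_i(x)$ with $x\in2D_i$. This function is Lipschitz, because $\zeta_i\ge\eta_0$ on $\partial(2D_i)$. It is non-negative, and $\eta_0-\frac12\le\tilde\eta\le\eta_0$. Hence $\eta:=\min\{2\tilde\eta,1\}$ equals $1$ on $B_1$ and $0$ outside $B_2$.

On $D_i$ we have $\zeta_i\le\eta_0$. So at each point of $\bigcup_iD_i$ the function $\tilde\eta$ coincides with one of the $\zeta_k$. Together with (a), this shows that almost everywhere
$$
\text{either}\quad|\nabla\eta|\le C\one_{B_2\cap\{w<T+1\}}\quad\text{or}\quad|\nabla\eta|\le2o_i|\nabla\eta_i|\ \text{ for some }i.
$$
Since $F\in{\rm BMO}$, we have $m\le Cm_{D_i}\log(2/\rho_i)$. Therefore \eqref{split} holds with
$$
j':=C\sum_i\rho_i\log^2(2/\rho_i)\,j_{D_i}[\eta_i].
$$
By (c), $\|j'\|_1\le C_2\,\omega(T)J^*$, where $C_2$ is generic.

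\smallskip

\textit{Step 2.} By \eqref{level} and \eqref{trace}, $\|j_0\|_1\le Ce^T$. Thus $J(B_1)\le C_T'+C_2\omega(T)J^*$, where $C_T'$ depends only on $T$ and the generic parameters. The same bound holds for every $J(B)$ by scaling, since each ball that enters the supremum for the scaled problem also enters the original supremum. Fix a generic $T_1$ with $C_2\omega(T_1)\le\frac12$. As $J^*$ is finite, we get $J^*\le2(1+C'_{T_1})$.

It remains to apply Step 1 once more, with $T\ge T_1$ so large that $2C_2\omega(T)(1+C'_{T_1})\le\omega_0$. The condition $\Theta\le e^{-pT}$ covers both applications of Proposition \ref{cover}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

\subsection{The $\sup$ bound}

\begin{proposition}
\label{sup}
There are generic $\varepsilon_0>0$ and, in case {\rm(\textit{ii})}, $\Theta_*>0$ such that the following holds (for $\Theta\le\Theta_*$ in case {\rm(\textit{ii})}). If $Lu=0$ near $\bar B_9$, $u\le1$ in $B_9$ and $|\{u>0\}\cap B_4|\le\varepsilon_0$, then $u\le\frac12$ in $B_1$.
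\end{proposition}

\begin{proof}
\textit{Step 1.} Put $v:=(u-\frac14)_+$. Let $\chi:\mathbb R\to[0,1]$ be smooth, with $\chi=1$ on $]-\infty,0]$ and $\chi=0$ on $[\frac14,\infty[$. Then $\chi(u)v=0$. Fix $0\le\psi\in C_c^\infty(B_1)$ with $\langle\psi\rangle=1$.

The Dirichlet problem for $L+\chi(u)$ in $B_9$ obeys the maximum principle. By the classical theory \cite[Ch.\,3, 8]{GT}, it is uniquely solvable, and so is the adjoint problem
$$
L^*G+\chi(u)G=\psi\ \text{ in }B_9,\qquad G=0\ \text{ on }\partial B_9.
$$
By duality $G\ge0$, and by the strong maximum principle $G>0$ in $B_9$. Thus $G$ is an adjoint supersolution. Again by duality and the maximum principle,
$$
\int_{B_9}\chi(u)G=\big\langle\psi,(L+\chi(u))^{-1}\chi(u)\big\rangle\le1.
$$
If $\varepsilon_0\le|B_1|/2$, then $\chi(u)=1$ on at least half of $B_1$. Hence $G\le4/|B_1|$ on at least a quarter of $B_1$, and \eqref{bmo_eq} gives $(\log G)_{B_1}\le C$. So $G$ equals a normalized adjoint supersolution $\hat G$ times a constant that is at most $C$.

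\smallskip

\textit{Step 2.} Let $\eta$ be a cut-off equal to $1$ on $B_1$ and to $0$ outside $B_2$. Multiply the equation for $G$ by $v^2\eta^2$, multiply $Lu=0$ by $2vG\eta^2$, integrate and subtract. We obtain
$$
\langle\psi v^2\rangle+2\langle G\eta^2a\nabla v\cdot\nabla v\rangle=\langle v^2(A^\top\nabla G+b_1G)\cdot\nabla\eta^2\rangle-\langle GA\nabla v^2\cdot\nabla\eta^2\rangle.
$$
The last term is at most $2\sigma\langle G\eta^2|\nabla v|^2\rangle+C\langle m^2Gv^2|\nabla\eta|^2\rangle$. Consequently
$$
\langle\psi v^2\rangle\le C_3\langle v^2j[\eta]\rangle,
$$
where $C_3$ is generic and $j$ is formed with $\hat G$. Apply Proposition \ref{cut} with $\omega_0=1/(32C_3)$. This fixes $T$, and in case (\textit{ii}) we set $\Theta_*:=e^{-pT}$. Since $v\le1$,
$$
\langle\psi v^2\rangle\le C\langle v^2j_0\rangle+\tfrac1{32}.
$$
In $B_4$, the function $v$ vanishes outside a set of measure at most $\varepsilon_0$. Therefore $\|mv\|_{2,B_2}\le C\varepsilon_0^{1/4}$. By \eqref{trace} and Lemma \ref{cacc},
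$$
\|b_1v^2\|_{1,B_2}\le C\|\nabla(v^2\zeta)\|_1\le C\varepsilon_0^{1/2}.
$$
Together with \eqref{level}, these give $\langle v^2j_0\rangle\le C\varepsilon_0^{1/4}$. So $\langle\psi v^2\rangle\le\frac1{16}$ for a small generic $\varepsilon_0$. As $\psi$ was arbitrary, $v\le\frac14$ in $B_1$.
\end{proof}

\subsection{The $\inf$ bound}

From now on $\Theta\le\Theta_*$ in case (\textit{ii}).

\begin{proposition}
\label{inf}
Let $u\ge0$ be a solution near $\bar B_9$ with $|\{u\ge1\}\cap B_4|\ge\beta>0$. Then $u\ge c_\beta$ in $B_1$, where $c_\beta>0$ depends only on $\beta$ and the generic parameters.
\end{proposition}

\begin{proof}
Lemma \ref{cacc}, applied to $1-u/k$, gives $\|\one_{\{u<k\}}\nabla u\|_{2,B_4}\le Ck$ for all $k>0$. So for $T\ge1$ the function $\min\{(-\log u)_+,T\}$ has Dirichlet integral at most $CT$ in $B_4$. It vanishes on a set of measure at least $\beta$. By Poincar\'e's inequality, $|\{u<e^{-T}\}\cap B_4|\le C_\beta/T$. Choose $T$ so that this is at most $\varepsilon_0$, and apply Proposition \ref{sup} to $1-e^Tu$.
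\end{proof}

We can now finish the proof of Theorem \ref{thm1}. Proposition \ref{inf}, applied to a multiple of $u-\inf u$ or of $\sup u-u$, gives $\osc_{B_1}u\le(1-c)\osc_{B_9}u$. By scaling and iteration we get \eqref{holder}.

For the other two estimates we may assume that $B_R(x)=B_1$ and, by shrinking the ball, that $u$ is continuous on $\bar B_1$ and not identically zero. Put $r_x:=(1-|x|)/10$. Suppose that $x$ maximizes $(1-|x|)^N|u(x)|$ for some generic $N>0$. Then $|u|\le2^N|u(x)|$ in $B_{5r_x}(x)$, so \eqref{holder} gives
\begin{equation}
\label{half}
|u|\ge\tfrac12|u(x)|\quad\text{in }B_{cr_x}(x).
\end{equation}

Let $u\ge0$ and $\iota(x):=\inf_{B_{r_x}(x)}u$. If $|x'-x|\le r_x$, then $B_{r_x}(x)\subset B_{4r_{x'}}(x')$, and Proposition \ref{inf} gives $\iota(x')\ge c\,\iota(x)$. Any $x\in B_1$ can be joined to any point of $B_{1/2}$ in at most $C\log\frac2{1-|x|}$ such steps. Hence, for a generic $N$,
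$$
\inf_{B_{1/2}}u\ge c(1-|x|)^N\iota(x)\qquad(x\in B_1).
$$
At the maximizing point for this $N$, \eqref{half} and Proposition \ref{inf} give $\iota(x)\ge cu(x)$. Since $(1-|x|)^Nu(x)\ge2^{-N}\sup_{B_{1/2}}u$ there, \eqref{harnack} follows.

For an arbitrary solution, \eqref{half} with $N=d$ gives $\sup_{B_{1/2}}|u|\le C\|u\|_{1,B_1}$. Apply this to $u-(u)_{B_1}$, and use Lemma \ref{cacc} and Poincar\'e's inequality:
$$
\|\nabla u\|_{2,B_{1/4}}\le C\osc_{B_{1/2}}u\le C\|\nabla u\|_{1,B_1}.
$$
By scaling, $|\nabla u|$ satisfies this weak reverse H\"older inequality on all smaller balls. Gehring's lemma \cite[Ch.\,6]{G}, Lemma \ref{cacc} and a covering argument now yield \eqref{grad}. \hfill\qed

\section{Proof of Theorem \ref{thm2}}

The ``if'' parts follow from Theorem \ref{thm1}, because \eqref{T} and the form inequality for $\mu_V$ are preserved under averaging of translates. For the converse we may divide the equation by $\sigma$ and assume $\sigma=1$.

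\medskip

\textbf{1.~}Write $x=(y,z)\in\mathbb R^{d-1}\times\mathbb R$, $r=|y|$ and $\rho=(r^2+t^2)^{1/2}$, where $0<t<\frac12$. In this section, constants do not depend on $t$.

\begin{lemma}
\label{barrier}
Let a vector field $\mathsf f$ and a function $P>0$ be smooth on $\mathbb R^{d-1}\setminus\{0\}$ and homogeneous of degrees $-1$ and $1$, respectively, with $-\Delta P+\mathsf f\cdot\nabla P=0$. Let $\mathsf f_t$ be smooth vector fields on $\mathbb R^{d-1}$ such that
\begin{equation}
\label{ft}
|\mathsf f_t|\le\frac C\rho,\qquad\text{and}\qquad|\mathsf f_t-\mathsf f|\le\frac C{r\log(er/t)}\quad\text{for }t\le r\le1.
\end{equation}
Let $u_t$ be the solution of
$$
L_tu:=-\Delta u+\mathsf f_t\cdot\nabla_yu-\frac{\tanh z}\rho\,\partial_zu=0
$$
in the cylinder $\{r<1,\,|z|<1\}$ with boundary values $u=z$. Then $|u_t|\le1$, $u_t(0,0)=0$, and $u_t(0,z)\to1$ as $t\to0$ for every $0<z<1$.
\end{lemma}

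\begin{proof}
The first two assertions follow from the maximum principle and the symmetry $z\mapsto-z$. Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $]-\infty,1]$ and to $1$ on $[2,\infty[$. Put
$$
\phi(y):=1+\chi(r/t)P(y)\log(r/t)\ge1.
$$
For $r\le2t$ we have $|\nabla\phi|\le C$ and $|\Delta\phi|\le C/t$. For $2t\le r\le1$, the logarithmic terms in $-\Delta\phi+\mathsf f\cdot\nabla\phi$ cancel, and what remains is $O(1/r)$. By \eqref{ft}, $(\mathsf f_t-\mathsf f)\cdot\nabla\phi=O(1/r)$ there as well. Hence, for some constant $C_4$,
$$
-\Delta\phi+\mathsf f_t\cdot\nabla\phi\ge-C_4\phi/\rho\qquad(r\le1).
$$
Fix $0<z_1<1$ and $N\ge1$ with $N\tanh z_1\ge C_4+1$. Put $r_0:=\frac12N^{-2}$ and $W:=2e^{-N(z-z_1)}\phi(y)$. For $t\le r_0$, in the cylinder $\{r<r_0,\ z_1<z<1\}$ we have
$$
L_tW\ge(\rho^{-1}-N^2)W\ge0.
$$
On the bottom of this cylinder $W\ge2$. On its side $W\ge2$ for small $t$, since $\phi\to\infty$ uniformly there. On its top $1-u_t=0$. So $1-u_t\le W$ by the maximum principle, and
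$$
\limsup_{t\to0}\,(1-u_t(0,z))\le2e^{-N(z-z_1)}\qquad(z_1<z<1).
$$
Let $N\to\infty$, and recall that $z_1$ was arbitrary.
\end{proof}

Thus the family $u_t$ is not equicontinuous. Since \eqref{harnack} on all balls implies \eqref{holder}, the Harnack inequality cannot hold uniformly in $t$ either. All drifts used below satisfy $|b|\le C/|y|$. As ${\rm div}_y(y/|y|)=(d-2)/|y|$, integration by parts shows that they belong to $\mathbf{MF}_\delta$ with a fixed $\delta$ and $c_\delta=0$. This is not affected by rigid motions and dilations.

\medskip

\textbf{2.~}Proof of (\textit{i}). Assume that $\lambda:=\lambda(\mu)\ge2\pi$. Take $\mathsf f=y/r^2$ and $P=r$. The function $\bar\gamma_t(y):=\int\gamma_t(y,z)dz$ is radial, is positive for $r<t$, has integral $1$ and is at most $Ct^{-2}$. Choose a radial $\psi_t\in C_c^\infty(\{r<t\})$ with
$$
0\le\psi_t\le(1-\tfrac t2)\bar\gamma_t,\qquad\int\psi_t\,dy\ge1-t.
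$$
The field $\mathsf f_t(y):=yr^{-2}\int_{|y'|<r}\psi_t\,dy'$ is smooth, has divergence $2\pi\psi_t$, and satisfies \eqref{ft}. Let $\chi_0(z)$ be a smooth cut-off equal to $1$ on $[-1,1]$ and supported in $]-2,2[$. The drift
$$
b^t:=\Big(\chi_0(z)\mathsf f_t(y),\,-\frac{\tanh z}\rho\Big)
$$
coincides with that of Lemma \ref{barrier} for $|z|<1$, and $\dv b^t\le2\pi\chi_0\psi_t$. It therefore suffices to find, for each $t$, a measure $\tilde\mu$ obtained from $\mu$ by rotation and scaling, and a number $t'>0$, such that
\begin{equation}
\label{dom}
2\pi\chi_0\psi_t\le\gamma_{t'}*\tilde\mu.
\end{equation}

If $\lambda=\infty$, there are balls with radii $r_n\to0$ and $\mu(B_{r_n}(x_n))/r_n\to\infty$. Scale them to $B_1$. The scaled measures $\mu_n$ satisfy $\gamma_{10}*\mu_n\to\infty$ uniformly on $B_3$, which gives \eqref{dom}.

If $\lambda<\infty$, choose segments $I_n$ with $|I_n|\le1/n$ and $\mu(I_n^{1/n})/|I_n|\to\lambda$. Rotate and scale $I_n$ to $I=\{0\}\times[-3,3]$, and let $\mu_n$ be the transformed measure restricted to $I^{1/n}$. A subsequence of $\mu_n$ converges weakly to a measure on $I$ of mass $\lambda|I|$. By the definition of $\lambda$, the limit gives mass at most $\lambda|I'|$ to each segment $I'\subset I$. So it is $\lambda$ times the length measure on $I$. Consequently $\gamma_t*\mu_n\to\lambda\bar\gamma_t$ uniformly for $|z|\le2$. Since $\bar\gamma_t$ is bounded away from zero on the support of $\psi_t$, \eqref{dom} holds with $t'=t$ for large $n$.

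\medskip

\textbf{3.~}Proof of (\textit{ii}). Put $n:=d-3$ and $\hat y:=y/r$. Decreasing $V$ by a constant factor, we may assume that $\nu(V)=4(n+1)/n$. Let $\varphi$ be the maximizer in the definition of $\nu(V)$. It is a principal eigenfunction, so it is smooth and can be taken positive. Put $Q:=\varphi^{-2/n}$, and seek $P$ and $\mathsf f$ in the form
$$
P=rQ(\hat y),\qquad\mathsf f=\frac1r\Big(\frac{V-{\rm div}_SX}n\,\hat y+X\Big),
$$
where $X$ is a tangent vector field on $S$. Then
$$
r(-\Delta P+\mathsf f\cdot\nabla P)=-(n+1)Q-\Delta_SQ+\frac{V-{\rm div}_SX}nQ+X\cdot\nabla_SQ.
$$
Multiplying by $nQ^{-n-1}$, we see that this vanishes if and only if
$$
{\rm div}_S(\varphi^2X)=V\varphi^2-n(n+1)\varphi^2-nQ^{-n-1}\Delta_SQ.
$$
The integral of the right-hand side over $S$ equals
$$
\int_SV\varphi^2-\frac{4(n+1)}n\int_S\Big(|\nabla_S\varphi|^2+\frac{n^2}4\varphi^2\Big)=0.
$$
So a smooth $X$ is obtained by solving Poisson's equation on $S$.

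Let $\chi_1:[0,\infty[\,\to[0,1]$ be smooth, equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty[$. Put $\chi_2(\tau):=n\tau^{-n}\int_0^\tau\chi_1(\tau')\tau'^{\,n-1}d\tau'$. Then $\chi_2+\tau\chi_2'/n=\chi_1$, and $1-\tau^{-n}\le\chi_2\le1$ for $\tau\ge1$. The smooth field
$$
\mathsf f_t:=\frac1r\Big(\chi_2(r/t)\frac{V-{\rm div}_SX}n\,\hat y+\chi_1(r/t)X\Big)
$$
satisfies \eqref{ft}, and $\dv\mathsf f_t=\chi_1(r/t)V/r^2$. Hence the drift $(\mathsf f_t,-\tanh z/\rho)$ has divergence at most $V/r^2$. By Lemma \ref{barrier}, $\mu_V$ is not admissible. \hfill\qed

\section{Proof of Corollary \ref{cor}}

Mollify $a$, $b_1$, $F$ and $\mu$ with $\gamma_{1/n}$. The hypotheses of Theorem \ref{thm1} are preserved under averaging of translates, so they hold uniformly in $n$. Let $u_n$ solve the mollified Dirichlet problem with data $u_0$. By the maximum principle, $|u_n|\le\sup_\Omega|u_0|$, and $u_n\ge0$ if $u_0\ge0$.

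Testing with $v_n:=u_n-u_0$ gives
$$
\sigma\|\nabla v_n\|_{2,\Omega}^2\le\tfrac12\langle\dv b^{(n)},v_n^2\one_\Omega\rangle+C\|\nabla v_n\|_{2,\Omega}+C,
$$
where $b^{(n)}$ is the mollified drift and $C$ may depend on $\Omega$ and $u_0$. Lemma \ref{div_lem} holds in any fixed ball. Since the mollified measure is smooth, it extends to bounded $\Phi\in W^{1,2}$. Apply it with $\Phi=v_n^2\one_\Omega$, $\eta=1$ on $\Omega$ and $N$ large. This bounds $v_n$ in $W_0^{1,2}(\Omega)$.

By \eqref{holder}, a subsequence of $u_n$ converges locally uniformly, and weakly in $W^{1,2}(\Omega)$. The mollifications of $a-F$ converge in $L^2_\loc$, those of $b_1$ converge in $L^1_\loc$, and those of $\dv b$ converge vaguely with locally bounded total variation. So we can pass to the limit in the equation and in \eqref{harnack}--\eqref{grad}. \hfill\qed

\section{Further discussion}

1. Theorem \ref{thm2} concerns the worst drift allowed by the bound $\dv b\le\mu$. A particular drift may satisfy the Harnack inequality although $(\dv b)_+$ is not admissible. For instance, if the axial component is removed from \eqref{model} and $\kappa<2$, the equation becomes a divergence-form equation with the $A_2$ weight $|y|^{-\kappa}$.

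\smallskip

2. For $d\ge4$ we do not have a description of all admissible measures. Theorem \ref{thm2}(\textit{ii}) settles the homogeneous potentials that are invariant along a line and smooth away from it. For $d=3$ the constants in Theorem \ref{thm1} are not explicit, since Lemma \ref{path_lem} is proved by compactness.

\smallskip

3. We do not address the question, studied in \cite[Theorem 3]{KiV}, whether the solution in Corollary \ref{cor} is independent of the approximation.

\end{document}
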